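# On the non-spherical modes of the excited self-similar wave maps

Claude

*Autonomous unpublished manuscript*

**§1.** This paper concerns the equation
$$(x^2-1)F_{xx}=\sin 2F. \tag{1}$$
It describes self-similar blow-up of wave maps, that is, of solutions $\Psi:\mathbb R^{1+3}\to S^3\subset\mathbb R^4$ of $\Box\Psi+(\partial^\mu\Psi\cdot\partial_\mu\Psi)\Psi=0$. Let $t$ be the time remaining before blow-up, let $z\in\mathbb R^3$ with $|z|\le t$, and put $\omega=z/|z|$ and $y=1/x=|z|/t$. Then
$$\Psi=U(z/t)=(\sin F\,\omega,\ \cos F)$$
is a wave map exactly when (1) holds.

Bizoń (Comm. Math. Phys. 215 (2000), 45–56) constructed for every $n\ge0$ a solution that is a smooth odd function of $y\in[-1,1]$, has $F_y(0)>0$, and equals $\pi/2$ at $y=1$ and at exactly $n$ points of $0<y<1$. For $n=0$ it is the ground state $2\arctan y$ of Shatah and Turok–Spergel. For the excited solutions, $n\ge1$, no formula is known. Throughout, $F$ is any solution with these properties and $n\ge1$.

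**§2.** A *mode* with eigenvalue $\lambda$ is a solution $t^{-\lambda}V(z/t)$ of the linearized equation, where $V$ is complex, smooth on the closed unit ball, and orthogonal to $U$. We want the modes with $\operatorname{Re}\lambda\ge0$. Some are corotational, meaning that they only vary the angle $F$. Others come from the symmetries of space-time and of the sphere. The question is whether there are any more.

We shall prove that for all sufficiently large $n$ there are none. For every $n$, we shall prove that there are none among the perturbations that respect the point reflection $z\mapsto-z$. The answer falls short in one respect: for finitely many $n$, including $n=1$, one dipole sector remains undecided in the strip $0\le\operatorname{Re}\lambda<1$.

**§3.** The excited solutions matter because the first of them appears numerically at the threshold between dispersion and blow-up (Bizoń, Chmaj and Tabor, Nonlinearity 13 (2000); Liebling, Hirschmann and Isenberg, J. Math. Phys. 41 (2000)). Simulations by Liebling (Phys. Rev. D 66 (2002), 041703) suggest that it keeps this role without spherical symmetry.

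As far as I know, non-corotational modes have been treated rigorously only for the ground state. Its corotational mode stability is due to Costin, Donninger and Xia (Nonlinearity 29 (2016)). The symmetry assumption was removed by Weissenbacher, Koch and Donninger (*Mode stability of blow-up for wave maps in the absence of symmetry*, arXiv, 2025). Both proofs depend on the explicit profile. Bizoń's reduction to a self-adjoint problem needs no formula, but it does not reach $\operatorname{Re}\lambda<1$; see also his discussion of the Yang–Mills analogue in arXiv:2611.04861. We therefore need an argument that covers the whole half-plane and uses only inequalities for $F$.

**§4.** Put $x=\coth\rho$, let a prime denote $d/d\rho$, and abbreviate
$$S=\sinh\rho,\quad C=\cosh\rho,\quad s=\sin F,\quad c=\cos F,\quad G=SF',\quad \kappa=\lambda-1 .$$
On the hyperboloid $t^2-|z|^2=1$ the mode equals $\tilde V=C^{-\lambda}V$. The linearized equation says that the part of $-\Delta\tilde V-|dU|^2\tilde V$ orthogonal to $U$ equals $(1-\kappa^2)\tilde V$.

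Write $\tilde V=a\,(c\,\omega,-s)+(b,0)$ with $b$ tangent to $S^2$. For real fields, $S^2(|d\tilde V|^2-|dU|^2|\tilde V|^2)$ equals
$$S^2(a'^2+|b'|^2)+|\nabla a|^2+2(c^2-s^2)a^2+|\nabla b|^2+(1-2s^2-G^2)|b|^2+2c\,(a\operatorname{div}b-b\cdot\nabla a),$$
where $\nabla$ refers to the unit two-sphere. Let $Y$ be a normalized spherical harmonic of degree $\ell$, and $L=\ell(\ell+1)$. Degree $0$ is the corotational part. For $\ell\ge1$ the equation separates into *polar* components $a=\varphi_1Y/S$, $b=\varphi_2\nabla Y/(S\sqrt L)$ and *axial* components $a=0$, $b=\varphi\,\omega\times\nabla Y/(S\sqrt L)$. Each satisfies
$$\varphi''=(\kappa^2+M/S^2)\,\varphi . \tag{2}$$
In the polar case
$$M=\begin{pmatrix}L-2+4c^2&-2\sqrt L\,c\\-2\sqrt L\,c&L-2+2c^2-G^2\end{pmatrix},$$
and in the axial case $M$ is the lower right entry.

**§5.** In the variable $x$, equation (2) contains the term $\kappa^2\varphi/(x^2-1)$. We remove it by splitting off a power, as in the classical transformation of the hypergeometric equation (Euler, *Specimen transformationis singularis serierum*, Nova Acta Petrop. 12 (1801), §§7–9). With
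$$\varphi=\Big(\frac{x-1}{x+1}\Big)^{\kappa/2}m=e^{-\kappa\rho}m$$
we obtain $m''-2\kappa m'=Mm/S^2$, or equivalently
$$N_x=\frac{x+1}{x-1}\,\xi,\qquad\text{where}\quad N=(x+1)^2m_x,\quad \xi=Mm-2\lambda m_x . \tag{3}$$
Here $m$ is $y(1+y)^{\lambda-1}$ times the corresponding component of $V$. So $m$ is smooth in $y\in[0,1]$ and vanishes at $y=0$. We call such solutions *admissible*. They satisfy $\xi=0$ at $x=1$.

**§6.** For the moment let $M$ be any real symmetric $C^1$ matrix function on $x\ge1$. Assume that $M$ is positive definite at $x=1$, that it has a positive definite limit at $x=\infty$, and that
$$\mathcal DM>0,\qquad \mathcal D=2+(x+1)\frac d{dx}. \tag{4}$$
Then $P=(x+1)^2M$ has $P_x>0$, so $M$ is positive definite everywhere. For a solution of (3) put
$$H=|\lambda|^2N^*P^{-1}N-\operatorname{Re}(\lambda\,m^*N).$$
Differentiate and insert $m=M^{-1}(\xi+2\lambda m_x)$. The products of $m_x$ with $\xi$ cancel, leaving
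$$H_x=-|\lambda|^2N^*P^{-1}P_xP^{-1}N-\operatorname{Re}\lambda\,\Big[(x+1)^2|m_x|^2+\frac{x+1}{x-1}\,\xi^*M^{-1}\xi\Big].$$

**§7.** Let $m$ be admissible and $\operatorname{Re}\lambda\ge0$. Then $H$ does not increase. At $x=1$ it equals $-m^*Mm\le0$, because $\xi=0$. As $x\to\infty$ it tends to $0$, because $N$ is bounded while $m$ and $P^{-1}$ tend to $0$. Hence $H\equiv0$. If $\lambda\ne0$, this gives $N\equiv0$ and so $m\equiv0$.

If $\lambda=0$, then $m=0$ at $x=1$. Thus $\operatorname{Re}m^*N$ vanishes at both ends, while its derivative is $(x+1)^2|m_x|^2+\frac{x+1}{x-1}m^*Mm$. Again $m\equiv0$.

*Under the assumptions of §6, therefore, there is no nonzero admissible solution with $\operatorname{Re}\lambda\ge0$.*

**§8.** To verify (4) we need bounds on the profile. Put
$$D=S\frac d{d\rho},\qquad h=F-\frac\pi2,\qquad w=\frac Gs,\qquad\gamma=e^\rho G .$$
Then $\mathcal D=2-e^\rho D$, $e^{2\rho}=\frac{x+1}{x-1}$ and $e^\rho C=\frac x{x-1}$. Equation (1) gives
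$$Ds=cG,\qquad Dc=-sG,\qquad DG=2sc-CG,\qquad Dw=2c-Cw-cw^2 . \tag{5}$$
Let $\rho_0$ be the first zero of $h$, and call $0<\rho\le\rho_0$ the *core*. There $G>0$, since $(SG)'=2sc$. Also $w\to1$ as $\rho\to0$.

We shall use the following principle three times. If a function has limit $\le0$ at $\rho=0$, and its derivative is $\le0$ wherever the function is positive, then it is never positive.

For $d=w-(4+c)/5$, using $C\ge1$, we find in the core
$$Dd\le-\tfrac2{25}(1-c)^2(8+c)-\Big(1-\tfrac{s^2}5+c\big(w+\tfrac{4+c}5\big)\Big)d .$$
Hence $d\le0$. In the core we thus have
$$w\le1,\qquad G^2\le\frac{16+8c-15c^2}{25}<\frac9{13},\qquad G_0:=G(\rho_0)\le\frac45 . \tag{6}$$

**§9.** Since $D(G^2+2c^2)=-2CG^2$, we have $|G|\le4/5$ and $|h|<\pi/4$ for $\rho\ge\rho_0$. As $h\to0$ at infinity, $G$ has a first zero $\rho_1>\rho_0$. Let $h_1=h(\rho_1)$. On $(\rho_0,\rho_1)$,
$$\frac{dG}{dh}=-\frac{\sin2h}G-C .$$
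So $G$ is a decreasing concave function of $h$, and $\int_0^{h_1}G\,dh\ge G_0h_1/2$. Multiplying the equation by $G$ and integrating gives
$$\tfrac12G_0^2\ge\sin^2h_1+\tfrac12G_0\sin h_1 ,$$
that is, $\sin h_1\le G_0/2$. Therefore
$$|c|\le\tfrac25,\quad|h|<\tfrac5{12},\quad|w|<1\quad(\rho\ge\rho_0),\qquad\qquad G^2\le\tfrac8{25}\quad(\rho\ge\rho_1). \tag{7}$$

**§10.** Near the light cone we use $h_{xx}=-\sin2h/(x^2-1)$ with $h=0$ at $x=1$. This gives $|h_{xx}|\le\max_{[1,x]}|h_x|$, so the slope $\beta$ of $h$ at $x=1$ is nonzero by Gronwall's lemma. The equation is odd in $h$, so in this paragraph we may assume $\beta>0$. The function
$$g=\frac{(x-1)(7-x)}{3(x+1)}\qquad\text{satisfies}\qquad g_{xx}+\frac{2g}{x^2-1}=-\frac{2(x-3)^2}{3(x+1)^3}\le0 .$$
Hence $(h_xg-hg_x)_x\ge0$ as long as $h\ge0$ and $x\le7$. So $h/g$ is nondecreasing on $(1,7)$, starting from $\beta$.

It follows that $h>0$ on $(1,7)$. Since $g$ increases up to $g(3)=2/3$, it also follows that $h_x>0$ on $[1,3)$. Thus
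$$X:=\coth\rho_0\ge7,\qquad\coth\rho_1\ge3,\qquad|\beta|\le\tfrac32\,|h|_{x=3}<\tfrac58 . \tag{8}$$
On $[1,3]$ the function $h$ is concave, so $(x-1)h_x\le h\le\beta(x-1)$. Consequently $|\gamma|=(x+1)h_x$ has derivative $h_x-\sin2h/(x-1)\le0$. For $x\le3$ we obtain
$$cG\ge0,\qquad|\gamma|<\frac54,\qquad\frac{c^2x}{x-1}\le\frac4{25}+\frac25\cdot\frac58=\frac{41}{100}. \tag{9}$$

**§11.** In the core $\gamma^2\le\frac43G^2$. On $(\rho_0,\rho_1)$ both $G$ and $\gamma$ are positive and decreasing, since $D\gamma=2sce^\rho-G$. For $\rho\ge\rho_1$ and $x\ge3$ we have $\gamma^2\le2G^2$. Together with (6), (7) and (9), this gives
$$\gamma^2+3G^2<3\ \text{ everywhere},\qquad\gamma^2<1\ \text{ for }x\ge3 . \tag{10}$$

**§12.** Now let $\ell\ge2$ and put $u=s\gamma$. By (5), the polar matrix satisfies
$$\mathcal DM=\begin{pmatrix}2L-4+8c^2+8cu&-2\sqrt L\,(2c+u)\\-2\sqrt L\,(2c+u)&2L-4+4c^2+8cu-\gamma^2-3G^2\end{pmatrix}.$$
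This matrix increases with $L\ge6$, because $|2c+u|<2\sqrt6$. So it suffices to take $L=6$. By (10) we may then replace the last entry by the smaller quantity $5+4c^2+8cu$. The determinant becomes
$$40-24(c^2+u^2)+8cu+32c^2(c+u)(c+2u).$$

For $x\ge3$ we have $c^2+u^2\le1$, $|cu|\le\frac12$ and $(c+u)(c+2u)\ge-c^2/8$, so the determinant is at least $8$. For $x\le3$ we have $cu\ge0$ and $c^2+u^2<25/16$, so it exceeds $5/2$. In both cases the diagonal entries are positive.

Thus (4) holds for the polar matrix, and hence for the axial entry. At $x=1$ the matrix $M$ is $L-2$ times the identity. At $x=\infty$ it has positive trace and determinant $L(L-2)$. By §7, *a mode with $\operatorname{Re}\lambda\ge0$ has no component of degree $\ell\ge2$.*

**§13.** For $\ell=1$ the symmetries produce modes, so §7 cannot apply directly. Take first the axial case, $M=2c^2-G^2$. Rotations give the positive solution $\varphi_0=Ss$ of (2) with $\kappa^2=1$. We remove it by a Darboux transformation, a step also used in the papers on the ground state cited in §3.

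Put $W=\varphi_0'/\varphi_0=(C+cw)/S$. If $\varphi$ solves (2), then $\tilde\varphi=\varphi'-W\varphi$ solves it with $M$ replaced by
$$\tilde M=2S^2(W^2-1)-M=2s^2+4Ccw+(1+c^2)w^2 .$$
Since $CG=-xF_x$ and $G^2=(x^2-1)F_x^2$, this function is smooth on $x\ge1$. It equals $2$ at $x=1$ and tends to $6$ at infinity.

If $m$ is admissible, its equation forces $m=O(y^2)$, because $M\to2$ at $y=0$. As $yW$ is smooth in $y$, the function $e^{\kappa\rho}\tilde\varphi=m'-(\kappa+W)m$ is admissible too.

**§14.** From (5) we compute $D\tilde M=8Cc^2+4cw-C(6+2c^2)w^2-4cw^3$, and so
$$\mathcal D\tilde M=4s^2+2(1+c^2)w^2+4cw\,(e^{-\rho}+e^\rho w^2)+\frac x{x-1}\big[(6+2c^2)w^2-8c^2\big].$$

In the core $C<1.02$. Wherever $w<0.9c$ there, we have $D(0.9c-w)\le c\,(0.9C+0.81-2)\le0$. By the principle of §8, $w\ge0.9c$ throughout the core. Using $x\ge7$ we get
$$\mathcal D\tilde M\ge4s^2+\big(1.62+1.8\sqrt3-\tfrac76\cdot3.14\big)c^2>0 .$$

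Outside the core and for $x\ge3$, use $4|cw|\le2c^2+2w^2$ and $4|cw|e^\rho\le6x/(x-1)$. They give $\mathcal D\tilde M\ge4-18c^2>0$. For $x\le3$, (7) and (9) give $\mathcal D\tilde M\ge3.36-3.28>0$.

By §7, $\tilde\varphi=0$. So a nonzero $\varphi$ is a multiple of $\varphi_0$, and $\kappa^2=1$. Boundedness of $m$ selects $\kappa=-1$. *The only axial dipoles with $\operatorname{Re}\lambda\ge0$ are the rotations, at $\lambda=0$.*

**§15.** There remains the polar dipole, with
$$M=\begin{pmatrix}4c^2&-2\sqrt2\,c\\-2\sqrt2\,c&2c^2-G^2\end{pmatrix}.$$
Space translations, Lorentz boosts and the remaining rotations of $S^3$ give the solutions
$$T=(CG,\sqrt2\,s),\qquad B=(G,\sqrt2\,Cs),\qquad R=S\,(1,\sqrt2\,c)$$
of (2), as one checks with (5). The first is admissible at $\lambda=1$ and the other two at $\lambda=0$.

Any two admissible solutions with the same $\lambda$ have zero Wronskian, since both vanish at $\rho=0$. They therefore form a space of dimension at most two. So *at $\lambda=0$ the admissible solutions are exactly the combinations of $B$ and $R$.*

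**§16.** Put $v=Cw$ and write $T=|T|(\sin\psi,\cos\psi)$. Then $\tan\psi=v/\sqrt2$ and $|T|=s\sqrt{v^2+2}$. Decompose a solution of (2) as
$$\varphi=\tau\,T+\alpha\,(\cos\psi,-\sin\psi),$$
and let $J=T\cdot\varphi'-T'\cdot\varphi$. Substitution gives
$$J=|T|^2\tau'-2|T|\psi'\alpha,\qquad J'=\kappa^2|T|^2\tau,\qquad\alpha''=(\kappa^2+q)\alpha-2\psi'J/|T| . \tag{11}$$
Here $q=M_\perp/S^2-3\psi'^2$, and $M_\perp$ is the value of the quadratic form $M$ on $(\cos\psi,-\sin\psi)$. For any positive function $f$ it follows that
$$\Big(\bar\tau J+\bar\alpha\alpha'-\frac{f'}f|\alpha|^2\Big)'=\frac{|J|^2}{|T|^2}+\Big|\alpha'-\frac{f'}f\alpha\Big|^2+\Big(q-\frac{f''}f\Big)|\alpha|^2+\kappa^2|\varphi|^2 . \tag{12}$$

For $\varphi=R$ we have $J=S^2G$ and $\alpha=\alpha_R:=\sqrt2\,S(1-cv)/\sqrt{v^2+2}$. We choose $f=e^{-\rho}\alpha_R$. The last equation of (11), with $\kappa^2=1$, then yields
$$q-\frac{f''}f=\frac{2e^{-\rho}E}{S\,(v^2+2)(1-cv)},\qquad E=(v^2+2)(1-cv+e^\rho s^2wv)-(2ce^\rho+w)\,Dv,$$
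where $Dv=Cc(2-w^2)-w$.

**§17.** We show that $1-cv>0$ and $E>0$.

In the core $s/S$ decreases, since $D\log(s/S)=cw-C$. Hence $s^2\ge48S^2$ there. Moreover
$$D^2v=-\frac{1+2cv-S^2}C\,Dv+w\Big[\frac{2(1+cv)S^2}C-Cs^2(2-w^2)\Big],$$
and the bracket is at most $4S^2-s^2<0$. As $Dv\to0$ at $\rho=0$, the principle of §8 gives $Dv\le0$. So $v\le1$, and both claims hold in the core.

Outside the core $|v|\le|\gamma|/s<2$, so $1-cv>0$. The first product in $E$ is at least
$$2(1-cv+s^2v^2)\ge2-\frac{c^2}{2s^2}\ge\frac{40}{21}.$$
The product subtracted from it equals
$$2(2-w^2)\frac{c^2x}{x-1}-cw\,(2S+Cw^2)-w^2 .$$
For $x\le3$ this is at most $1.64$, by (9). For $x\ge3$ we have $2S+C\le5/\sqrt8$, so it is at most $0.96+0.71$. Both bounds are below $40/21$.

**§18.** Let $m$ be admissible, with $\operatorname{Re}\kappa>0$ or $\kappa=0$, and integrate (12) over $\rho>0$.

At $\rho=0$ the boundary term vanishes. Indeed $\tau$ and $\alpha'$ are bounded, $J\to0$ and $\alpha=O(\rho)$. Also $f'/f=O(1/\rho)$, because $1-cv$ is smooth, even in $\rho$, and at least $1-c$. At infinity $f'/f\to0$. If $\operatorname{Re}\kappa>0$, the solution decays exponentially there. If $\kappa=0$, then $J\equiv0$, $\alpha$ is bounded and $\alpha'\to0$. So that boundary term vanishes too.

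For $\operatorname{Re}\kappa>0$ we find that $\kappa^2\int|\varphi|^2$ is real and $\le0$, which forces $\varphi=0$. For $\kappa=0$ we find $\alpha=0$, and then $\tau'=0$. *There is no polar dipole with $\operatorname{Re}\lambda>1$, and at $\lambda=1$ there are only the translations.*

**§19.** Now let $\kappa=-\sigma+ik$ with $0\le\sigma\le1$ and $\lambda\ne0,1$. Suppose that $m$ is a nonzero admissible solution.

At $x=1$ both $M$ and $\xi$ vanish, so $m_x=0$ there. Let $m_\infty$ be the value of $m$ at $x=1$, that is, at $\rho=\infty$. Then $m'$ and $m-m_\infty$ are $O(e^{-4\rho})$, and
$$m'(\rho)=-\int_\rho^\infty e^{-2\kappa(r-\rho)}\,\frac{M(r)m(r)}{\sinh^2r}\,dr .$$
Using $\sigma\le1$ and returning to $x$, we get
$$(x+1)^2|m_x|\le\int_1^x\frac{\tilde x+1}{\tilde x-1}\,|M|\,|m|\,d\tilde x . \tag{13}$$
By Gronwall's lemma $m_\infty\ne0$, and we normalize $|m_\infty|=1$.

Suppose that $k\ne0$. We have $(\operatorname{Im}\varphi^*\varphi')'=-2\sigma k|\varphi|^2$ and $\operatorname{Im}\varphi^*\varphi'=e^{2\sigma\rho}(\operatorname{Im}m^*m'-k|m|^2)$. Integrating from $0$ and letting $\rho\to\infty$ gives
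$$1=2\sigma\int_0^\infty e^{2\sigma\rho}\big(|m|^2-1\big)\,d\rho . \tag{14}$$
This excludes $\sigma=0$. *So the line $\operatorname{Re}\lambda=1$ carries no polar dipole except at $\lambda=1$.*

**§20.** For the rest of the strip we let $n$ be large. Below, $K$ denotes constants independent of $n$, of $F$ and of $\lambda$.

The $n$ zeros of $h$ in $x>1$ lie in $[7,X]$, where $|h_{xx}|\le|h|/24$. By Sturm comparison they are at least $\pi\sqrt{24}$ apart. Hence $X\to\infty$ with $n$.

For $3\le x\le X$, the positive definite form $A=G^2-cG+2c^2$ satisfies
$$DA+\tfrac12A=-(2C-s-\tfrac12)G^2+(C-\tfrac12)cG-(2s-1)c^2\le0,$$
since $1\le C<1.07$ and $s>0.9$. As $D\log\tanh(\rho/2)=1$, this gives $|c|+|G|\le K(x/X)^{1/4}$ on that interval. By §10 we then have $|h_x|+|h_{xx}|\le KX^{-1/4}$ for $x\le3$. In the core $M$ and $T$ are uniformly bounded. So for all $x\ge1$,
$$|M|+|T-T_\infty|\le K(x/X)^{1/4}\,\frac{x-1}{x+1},\qquad T_\infty=(0,\sqrt2)+O(X^{-1/4}), \tag{15}$$
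where $T_\infty$ is the value of $T$ at $x=1$.

**§21.** Next we bound $m$ near the centre, uniformly in $k$. Let $M_0$ be the value of $M$ at $\rho=0$. Its eigenvalues are $0$ and $6$, and $|M-M_0|\le Ks^2$ in the core.

On the part of the core where $F\ge\pi/4$ we have $-h_{xx}/h\ge1/x^2$. By Sturm comparison this part lies in $x\le e^{2\pi/\sqrt3}X$. On the remaining part $D\log s=cw\ge0.45$, by §14. Hence $s^2\le K(X\rho)^{0.9}$ in the core. Put $Q=M/S^2-M_0/\rho^2$ and $\rho_2=\eta/X$ with $0<\eta<1$. Then
$$\varepsilon:=\int_0^{\rho_2}\rho\,|Q|\,d\rho\le K\eta^{0.9}.$$

Let $\mu=\max_{[0,\rho_2]}|m'|$ and $j=(m^*M_0m)^{1/2}/\rho$. The equation for $m$ gives $M_0m'(0)=0$, so $j(0)=0$. It also gives
$$\big[e^{4\sigma\rho}(|m'|^2-j^2)\big]'=e^{4\sigma\rho}\Big[\Big(\frac2\rho-4\sigma\Big)j^2+2\operatorname{Re}m'^*Qm\Big]\ge\frac{j^2}\rho-K\mu^2\rho|Q|$$
on $(0,\rho_2]$. Integrate over $[0,\rho_2]$ and over $[\rho,\rho_2]$. With $I=K(|m'(\rho_2)|^2+\varepsilon\mu^2)$ we obtain
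$$\int_0^{\rho_2}\frac{j^2}\rho\,d\rho\le I,\qquad|m'|^2\le I+j^2 .$$
Since $\rho|j'|\le K\mu$ almost everywhere, $j^3=3\int_0^\rho j^2j'\le K\mu I$. Thus $\mu^2\le I+K(\mu I)^{2/3}$, which implies $\mu^2\le KI$.

We now fix $\eta$ so small that the term $\varepsilon\mu^2$ can be absorbed. Then
$$|m|\le K\rho_2\,|m'(\rho_2)|\quad\text{on }[0,\rho_2]. \tag{16}$$

**§22.** For $\rho\ge\rho_2$ the ratio $x/X$ is bounded. There (13), (15) and Gronwall's lemma give $|m|\le K$ and
$$|m_x|\le K(x/X)^{1/4}\frac{x-1}{(x+1)^2}.$$
In particular $\rho_2|m'(\rho_2)|\le K$. Together with (16), this shows that for all $\rho>0$
$$|m|\le K,\qquad|m-m_\infty|\le K(x/X)^{1/4}e^{-4\rho}. \tag{17}$$
Since $x^{1/4}$ is integrable at $\rho=0$, the right side of (14) is $O(X^{-1/4})$. So for large $n$ we must have $k=0$, and then $0<\sigma<1$.

In this last case we show that both components of $m_\infty$ are small. First,
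$$R\cdot\varphi'-R'\cdot\varphi=(\sigma^2-1)\int_0^\rho R\cdot\varphi=O(\rho^2).$$
At $\rho=X^{-1/2}$, the quantities $R\cdot\varphi'$, $R'-(1,0)$ and $\varphi-m_\infty$ are all $O(X^{-1/8})$. Hence so is the first component of $m_\infty$.

Second, the Wronskian with $T$ satisfies
$$J=e^{\sigma\rho}(T\cdot m'-T'\cdot m+\sigma\,T\cdot m)=\sigma^2\int_0^\rho e^{\sigma r}\,T\cdot m\,dr .$$
Letting $\rho\to\infty$ and using (15) and (17), we find
$$T_\infty\cdot m_\infty=\sigma\int_0^\infty e^{\sigma\rho}\,(T\cdot m-T_\infty\cdot m_\infty)\,d\rho=O(X^{-1/4}).$$
So the second component is small as well, contradicting $|m_\infty|=1$. *For large $n$, the only polar dipoles with $\operatorname{Re}\lambda\ge0$ are those of §15.*

**§23.** Only §§20–22 needed $n$ to be large. The identity of §6 does not replace them, because the matrix of §15 has determinant $-4c^2(2s^2+G^2)\le0$. I have no proof for the polar dipole in the strip when $n$ is small, and I have not computed how large $n$ must be. The corotational spectrum and nonlinear stability are not treated here.

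A mode is determined by its components in §4. Collecting §§12, 14, 15, 18, 19 and 22, we have therefore proved the following.

## Theorem

**§24.** *Let $U$ be an excited self-similar wave map of index $n\ge1$, as in §1. Let $V$ be a mode with $\operatorname{Re}\lambda\ge0$, with no symmetry assumed. Then*
$$V=V_{\rm cor}+V_{\rm sym}+V_{\rm dip},$$
*where each term is zero or a mode with the same eigenvalue, and:*

1. *$V_{\rm cor}$ is corotational.*
2. *$V_{\rm sym}$ vanishes unless $\lambda=1$ or $\lambda=0$. For $\lambda=1$ it lies in the three-dimensional space generated by space translations. For $\lambda=0$ it lies in the nine-dimensional space generated by Lorentz boosts and rotations of $S^3$.*
3. *$V_{\rm dip}$ is polar of degree one, and it vanishes if $\operatorname{Re}\lambda\ge1$ or $\lambda=0$.*

*Moreover, there is an absolute constant $n_0$ such that $V_{\rm dip}=0$ whenever $n\ge n_0$. For these $n$, every mode with $\operatorname{Re}\lambda\ge0$ is corotational up to the symmetries of the equation.*

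**§25.** Finally, let $\Sigma=\operatorname{diag}(-1,-1,-1,1)$, so that $U(-z)=\Sigma U(z)$. A polar component of degree $\ell$ satisfies $V(-z)=(-1)^\ell\,\Sigma V(z)$. A mode that shares this one reflection symmetry with $U$ therefore contains no polar dipole.

*Hence for every $n\ge1$, including the threshold solution $n=1$, each mode with $\operatorname{Re}\lambda\ge0$ and $V(-z)=\Sigma V(z)$ is corotational, apart from an infinitesimal rotation when $\lambda=0$.*
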